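# Strong solutions of fully coupled quadratic FBSDE systems with measurable terminal data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct strong solutions of multidimensional forward–backward SDEs whose drift, generator and terminal function are only measurable in the forward variable. The diffusion coefficient may depend on $Y$, the drift may grow linearly in $Z$, and the generator may grow quadratically in $Z$ without triangular structure. In particular, both alternative hypotheses in the existence theorem of Luo, Menoukeu-Pamen and Tangpi can be deleted.

## 1. Introduction and results

Let $W$ be a $d$-dimensional Brownian motion. We study
$$
\begin{aligned}
X_t&=x_0+\int_0^t b(s,X_s,Y_s,Z_s)\,ds+\int_0^t\sigma(s,X_s,Y_s)\,dW_s,\\
Y_t&=h(X_T)+\int_t^T g(s,X_s,Y_s,Z_s)\,ds-\int_t^T Z_s\,dW_s,
\end{aligned}\tag{1}
$$
with $(X,Y,Z)$ taking values in $\mathbb R^d\times\mathbb R^l\times\mathbb R^{l\times d}$. A *strong solution* is a solution adapted to the augmented filtration of $W$, with $X,Y$ continuous and
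$$\mathbb E\Big[\sup_t|X_t|^2+\sup_t|Y_t|^2+\int_0^T|Z_t|^2dt\Big]<\infty .$$

### Known results

Luo, Menoukeu-Pamen and Tangpi [LMT] take $\sigma$ constant and nondegenerate, $h$ bounded, and $|b|+|g|\le K(1+|y|+|z|)$, with $b$ continuous and $g$ uniformly continuous in $(y,z)$. (See Example 5 on the continuity of $b$.) They obtain a strong solution if, in addition, either **(B1)** $b$ and $g$ are bounded in $z$, or **(B2)** $h$ is Lipschitz. The strongest related results I know are the following.

- Nam and Xu [NX] allow $\sigma=\sigma(t,x)$ and measurable $h$ of polynomial growth. For bounded $h$ they also allow scalar or diagonally quadratic $g$. Their drift is bounded in $z$, and they note that their method does not give existence when $\sigma$ depends on $y$.
- Delarue and Guatteri [DG], and Likibi Pellat and Menoukeu Pamen [LM], allow $\sigma(t,x,y)$ and a drift of linear growth in $z$. They construct weak solutions for Hölder $h$, with quadratic $g$ when $l=1$.
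- Xing and Žitković [XZ] solve decoupled quadratic systems with locally Hölder $h$, given a Lyapunov function and a priori bounds. Their explicit criterion combines the triangular Bensoussan–Frehse condition (BF) with a one-sided boundedness condition, (AB) or (wAB).
- Jackson [J] solves quadratic systems with $\sigma(t,x,y)$, assuming triangular structure, a condition of type (AB), and Lipschitz $h$.

For recent work on quadratic BSDE systems with special structure, see [FHT, Wa].

### Main theorem

The standing assumption is:

**(H)** All coefficients are Borel. For each $(t,x)$, the functions $b$ and $g$ are continuous in $(y,z)$. The $d\times d$ matrix $\sigma$ is locally Lipschitz in $(x,y)$, uniformly in $t$, and $\lambda I\le\sigma\sigma^*\le\lambda^{-1}I$ for some $\lambda\in(0,1]$.

Below, $K$ is a constant and $\kappa:[0,\infty)\to[0,\infty)$ is any nondecreasing function. The vectors $a_1,\dots,a_m$ *positively span* $\mathbb R^l$, which means that for some $c>0$
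$$\max_k\,a_k\cdot y\ge c|y|\qquad(y\in\mathbb R^l).\tag{2}$$

**Theorem 1.** *Assume (H) and one of the following.*

**(I)** *$h$ is bounded, $|b|\le\kappa(|y|)(1+|x|+|z|)$, and $|g|\le K(1+|y|+|z|)$.*

**(II)** *$h$ is bounded, $|b|\le\kappa(|y|)(1+|x|+|z|)$, and for all $k$*
$$a_k\cdot g\le K(1+|y|)+\kappa(|y|)\,|a_k^*z|\,(1+|z|).$$

**(III)** *For some $\nu>0$ and $\gamma\in[0,1]$ with $\gamma\nu<1$,*
$$|h|\le K(1+|x|)^\nu,\quad |g|\le K\big((1+|x|)^\nu+|y|+|z|\big),\quad |b|\le K(1+|x|+|y|^\gamma+|z|^\gamma).$$

**(IV)** *$h$ is locally bounded and $o(|x|^2)$ at infinity, $b$ is bounded, and $a_k\cdot g\le K(1+|a_k^*z|^2)$ for all $k$.*

*Then there is a function $v$, with $v$ and its spatial gradient $Dv$ continuous on $[0,T)\times\mathbb R^d$, such that for every $x_0$ the system (1) has a strong solution with*
$$Y_t=v(t,X_t),\qquad Z_t=Dv(t,X_t)\,\sigma(t,X_t,Y_t)\qquad(t<T).$$
*Moreover, $|Dv(t,x)|\le C_\rho(T-t)^{-1/2}$ for $|x|\le\rho$, and $X_t$ has a density for every $t\in(0,T]$. In cases (I) and (II), $v$ is bounded.*

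**Theorem 2.** *In case (I) or (II), suppose also that $h$ is uniformly continuous, that $\sigma=\sigma(t,x)$ is globally Lipschitz in $x$, and that $|b|\le\kappa(|y|)(1+|z|)$. Suppose that $F=g+z\sigma^{-1}b$ satisfies*
$$|F(t,x,y,z)-F(t,x,y',z')|\le\kappa(|y|+|y'|)\big(N^2|y-y'|+N|z-z'|\big),\qquad N=1+|z|+|z'|.$$
*Then (1) has exactly one strong solution with bounded $Y$.*

### What is new

1. Case (I) is the theorem of [LMT] with neither (B1) nor (B2), and with $\sigma(t,x,y)$ in place of a constant. None of the coupled results above allows a merely measurable $h$ when $\sigma$ depends on $y$ or $b$ grows linearly in $z$. Theorem 1 allows both at once.
2. Cases (II) and (IV) contain the conditions (wAB) and (AB) of [XZ], with bounded inhomogeneous term. Thus both (BF) and the continuity of $h$ can be deleted from that criterion, even for fully coupled systems.
3. Case (III) extends the polynomial growth result of [NX], which has $\gamma=0$, to $\gamma\nu<1$ and to $\sigma(t,x,y)$.

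I do not treat the non-Lipschitz diffusion coefficients allowed in [DG, LM] and, for $d=1$, in [NX]. Section 8 shows that several hypotheses cannot be relaxed, and that uniqueness can fail when $h$ has a jump.

### Method and credit

The main difficulty is at time $T$. There, both the drift and the Lipschitz constant of $\sigma(t,x,v(t,x))$ may have the critical size $(T-t)^{-1/2}$. We control the law of $X_T$ using only $\mathbb E\int|Z|^2dt$. We also construct Lyapunov functions that separate *ordered* pairs of points. These give both interior compactness and the terminal condition.

Iterated exponentials go back to Bensoussan and Frehse [BF], and their use as Lyapunov functions to [XZ]. For divergence-form systems, one-sided conditions related to (II) are known to give weak solutions [BBF] and, in the elliptic case, regularity [BeBF]. Applying the weak Harnack inequality to scalar functions of a solution is an idea of Caffarelli [C]. Delarue [D] used Krylov–Safonov theory for FBSDEs.

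## 2. Standard tools

Fix $p=d+3$ and $\Pi=[0,T]\times\mathbb R^d$. Write $\mathbb B_r(x)$ for a closed ball, $\mathbb B_r=\mathbb B_r(0)$, and
$$Q_r(t,x)=[t,t+r^2]\times\mathbb B_r(x),\qquad Q_r^+(t,x)=[t+\tfrac12r^2,\,t+\tfrac34r^2]\times\mathbb B_{r/2}(x).$$
A symmetric Borel matrix field $A$ is *elliptic* if $\lambda I\le A\le\lambda^{-1}I$. Put $L_A=\partial_t+\frac12\operatorname{tr}(AD^2)$. Since $p>d+2$, the $W^{1,2}_p$ norm of $u$ controls the supremum and Hölder norms of $u$ and $Du$.

**(T1) Krylov–Safonov** [KS; L, Ch. VII]. Let $A$ be elliptic and $\mu\in(0,1]$. There is $\delta=\delta(d,\lambda,\mu)>0$ with the following property. If $0\le u\in W_p^{1,2}(Q_r)$, $L_Au\le0$, and $u\ge1$ on at least a fraction $\mu$ of $Q_r^+$, then $u\ge\delta$ on $Q_{r/2}$. Also, for any $u\in W^{1,2}_p(Q_1)$, a Hölder norm of $u$ on $Q_{1/2}$ is at most $C(\|u\|_\infty+\|L_Au\|_\infty)$. The exponent and $C$ depend only on $d,\lambda$.

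**(T2) Linear theory** [K2]. Let $A$ be elliptic, with a modulus of continuity in $x$ that is uniform in $t$. Let $\beta$ be bounded and $f\in L^p(\Pi)$. Then $L_Au+\beta\cdot Du=f$, $u(T)=0$, has a unique solution in $W^{1,2}_p(\Pi)$, and $\|u\|_{W^{1,2}_p}\le C\|f\|_{L^p}$. We also use the interior estimate
$$\|u\|_{W_p^{1,2}(Q_{1/2})}\le C\big(\|u\|_{L^\infty(Q_1)}+\|L_Au\|_{L^\infty(Q_1)}\big).$$
The constants depend on $A$ only through $\lambda$ and the modulus.

**(T3) SDEs** [V; Z; K1, Ch. 2]. Let $B$ be bounded and Borel. Let $\Sigma$ be Lipschitz in $x$, uniformly in $t$, with $\Sigma\Sigma^*$ elliptic. Then $dX=B(t,X)dt+\Sigma(t,X)dW$ has a pathwise unique strong solution. The process $(t,X_t)$ spends no time in Lebesgue null sets, and Itô's formula holds for $W^{1,2}_p$ functions. Pathwise uniqueness and Itô's formula remain true under the local versions of these hypotheses.

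**(T4) Nash–Aronson bound** [Ar]. Let $A$ be elliptic and $0\le\varphi\in C_c^\infty$. The bounded weak solution of $\partial_su+\frac12\operatorname{div}(ADu)=0$, $u(t)=\varphi$, satisfies $0\le u(s,x)\le C_0(t-s)^{-d/2}\|\varphi\|_{L^1}$, where $C_0=C_0(d,\lambda)$.

## 3. Lyapunov functions that separate points

Fix $R,M\ge1$ and let
$$\mathcal C_M=\{(z,f)\in\mathbb R^{l\times d}\times\mathbb R^l:\ a_k\cdot f\le M(1+|z|+|a_k^*z||z|)\text{ for all }k\}.$$
By (2), $|f|\le C(1+|z|^2)$ on $\mathcal C_M$. For $\Phi\in C^2(\mathbb R^l)$ set
$$\mathcal A\Phi(y,z,f)=\tfrac12\operatorname{tr}\big(z^*D^2\Phi(y)z\big)-\nabla\Phi(y)\cdot f,\qquad \Gamma\Phi(y,z)=|z^*\nabla\Phi(y)|.$$
If $dY=-f\,dt+Z\,dW$, then $\mathcal A\Phi(Y,Z,f)$ is the drift of $\Phi(Y)$.

**Lemma 3.** *There are functions $\Phi_1,\Phi_2,\ldots\in C_c^2(\mathbb R^l)$ and constants $c_j,C_j>0$ such that*
$$\mathcal A\Phi_j\ge c_j|z|^2-C_j\quad\text{on }\mathbb B_R\times\mathcal C_M.\tag{3}$$
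*Moreover, for every $\varepsilon>0$ there are $J\in\mathbb N$ and $\eta>0$ such that*
$$\max_{j\le J}\big(\Phi_j(y')-\Phi_j(y)\big)\ge2\eta\quad\text{whenever }y,y'\in\mathbb B_R,\ |y-y'|\ge\varepsilon.\tag{4}$$

*Proof.* All inequalities are on $\mathbb B_R\times\mathcal C_M$. Relabel so that $a_1,\dots,a_l$ is a basis. Put $S_i=\sum_{j\le i}|a_j^*z|^2$, with $S_0=0$. Consider the following properties, each required for some positive constants:
$$\mathcal A\Theta\ge c|z|^2-M|z|\,\Gamma\Theta-C(1+|z|+S_i),\tag{$P_i$}$$
$$\mathcal A\Psi\ge|z|^2+M|z|\,\Gamma\Psi-C'(1+S_i).\tag{$P_i^+$}$$

*Exponentiation.* Suppose $\Theta$ satisfies $(P_i)$, and let $\mu=8M^2/c$. By Young's inequality,
$$
\begin{aligned}
\mathcal Ae^{\mu\Theta}-M|z|\,\Gamma e^{\mu\Theta}
&=\mu e^{\mu\Theta}\big(\mathcal A\Theta+\tfrac\mu2(\Gamma\Theta)^2-M|z|\,\Gamma\Theta\big)\\
&\ge\mu e^{\mu\Theta}\big(\tfrac c2|z|^2-C''(1+S_i)\big).
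\end{aligned}
$$
On $\mathbb B_R$ the factor $e^{\mu\Theta}$ lies between two positive constants. Hence a positive multiple of $e^{\mu\Theta}$ satisfies $(P_i^+)$.

*Induction.* Since $|z|^2\le CS_l$, the function $\Psi=0$ satisfies $(P_l^+)$. Suppose $\Psi$ satisfies $(P_i^+)$ with $i\ge1$, and put $\Lambda(y)=C'(a_i\cdot y+R|a_i|)^2$. On $\mathbb B_R$, the gradient of $\Lambda$ is a bounded nonnegative multiple of $a_i$. Therefore
$$\mathcal A\Lambda\ge C'|a_i^*z|^2-M|z|\,\Gamma\Lambda-C(1+|z|).$$
For $\Theta=\Psi+\Lambda$ we have $\Gamma\Lambda\le\Gamma\Theta+\Gamma\Psi$, so $\Theta$ satisfies $(P_{i-1})$. Exponentiating and iterating, we obtain a function $\Psi$ satisfying $(P_0^+)$.

*Separation.* For $k\le m$ and $n\ge1$ let $\Theta_{k,n}(y)=a_k\cdot y+\Psi(y)/n$. Since $|a_k^*z|\le\Gamma\Theta_{k,n}+\Gamma\Psi/n$, this function satisfies $(P_0)$. So $\exp(\mu_{k,n}\Theta_{k,n})$ satisfies (3) for some $\mu_{k,n}>0$. Let $(\Phi_j)$ enumerate these exponentials, multiplied by a cutoff equal to $1$ near $\mathbb B_R$.

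If $y\ne y'$, then (2) gives $k$ with $a_k\cdot(y'-y)>0$. Hence $\Theta_{k,n}(y')>\Theta_{k,n}(y)$ for large $n$. Compactness of $\{(y,y')\in\mathbb B_R^2:|y-y'|\ge\varepsilon\}$ gives (4). ∎

## 4. Interior estimates

**Proposition 4.** *Let $r\le1$ and $Q_r=Q_r(\bar t,\bar x)$, and let $A=\Sigma\Sigma^*$ be elliptic. Suppose $v\in W^{1,2}_p(Q_r;\mathbb R^l)$ satisfies*
$$|v|\le R,\qquad L_Av+f=0,\qquad(Dv\,\Sigma,f)\in\mathcal C_M\quad\text{a.e.}$$

*(a) For each $\varepsilon>0$ there is $\theta(\varepsilon)\in(0,1)$ with $\operatorname{diam}v(Q_{\theta(\varepsilon) r})\le2\varepsilon$.*

*(b) If also $|A(t,x)-A(t,x')|\le M(|x-x'|+|v(t,x)-v(t,x')|)$ on $Q_r$, then $|Dv(\bar t,\bar x)|\le C/r$.*

*The function $\theta(\cdot)$ and the constant $C$ depend only on $d,l,\lambda,R,M$ and $(a_k)$.*

*Proof.* (a) Take $J,\eta$ from (4). By the chain rule and (3),
$$L_A\Phi_j(v)=\mathcal A\Phi_j(v,Dv\,\Sigma,f)\ge-C\qquad(j\le J).$$
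Partition $\mathbb B_R$ into finitely many Borel cells, say $n_0$, on each of which every $\Phi_j$ with $j\le J$ oscillates by at most $\eta$. Put $m_j(s)=\max_{Q_s}\Phi_j(v)$.

Suppose $s\le r$ and $\operatorname{diam}v(Q_s)>2\varepsilon$. The preimage of some cell occupies at least a fraction $1/n_0$ of $Q_s^+$. Choose $y$ in that cell, and $y'\in v(Q_s)$ with $|y-y'|\ge\varepsilon$. By (4), there is $j\le J$ with $m_j(s)\ge\Phi_j(y)+2\eta$. Hence $\Phi_j\le m_j(s)-\eta$ on the cell. Apply (T1) to
$$u(t,x)=\eta^{-1}\big(m_j(s)-\Phi_j(v(t,x))+C(\bar t+s^2-t)\big).$$
This gives $m_j(s/2)\le m_j(s)-\delta\eta+Cs^2$, where $\delta=\delta(d,\lambda,1/n_0)$. The other maxima do not increase, so
$$\sum_{j\le J}m_j(s/2)\le\sum_{j\le J}m_j(s)-\delta\eta+Cs^2.$$
If $\operatorname{diam}v(Q_{2^{-n}r})>2\varepsilon$, we can sum this over $s=r,r/2,\dots,2^{-n}r$. We get $n\delta\eta\le2\sum_{j\le J}\|\Phi_j\|_\infty+2C$. This bounds $n$ and proves (a).

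(b) Let $\ell(t,x)=\min\{r-|x-\bar x|,(\bar t+r^2-t)^{1/2}\}$, so that $Q_{\ell(t,x)}(t,x)\subset Q_r$. Let $N=\max_{Q_r}\ell|Dv|$, attained at $(t_1,x_1)$, and write $\ell_1=\ell(t_1,x_1)$. It suffices to bound $N$, so assume $N>2$ and set $s=\ell_1/N$.

On $Q_s(t_1,x_1)$ we have $\ell\ge\ell_1/2$, and therefore $|Dv|\le2/s$. The function $u(\tau,\xi)=v(t_1+s^2\tau,x_1+s\xi)$ on $Q_1(0,0)$ thus satisfies
$$|u|\le R,\qquad|Du|\le2,\qquad|Du(0,0)|=1,\qquad|L_{\tilde A}u|\le C.$$
The rescaled matrix $\tilde A$ is $3M$-Lipschitz in $\xi$. By (T2), $Du$ has a bounded Hölder norm on $Q_{1/2}$. Since $|Du(0,0)|=1$, Taylor's formula gives $\operatorname{diam}u(Q_1)>2\varepsilon_0$, with $\varepsilon_0>0$ depending only on the listed parameters.

Part (a), applied on $Q_{\ell_1}(t_1,x_1)$, now forces $s>\theta(\varepsilon_0)\ell_1$. Hence $N<1/\theta(\varepsilon_0)$. ∎

## 5. Absolute continuity from an energy bound

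The next estimate involves neither the Lipschitz constant of $\Sigma$ nor the supremum of $B$. Write $(\operatorname{div}A)_j=\sum_i\partial_iA_{ij}$.

**Lemma 5.** *Let $B,\Sigma,X$ be as in (T3), with $X_0=x_0$ and $A=\Sigma\Sigma^*$. Let $t\in(0,T]$, let $\tau$ be a stopping time, and let $H\subset\mathbb R^d$ be a Borel set of measure $|H|<\varepsilon$. Then*
$$\mathbb P(X_t\in H,\ \tau\ge t)\,\log(1+\varepsilon^{-1})\le\log(1+C_0t^{-d/2})+\frac1{2\lambda}\,\mathbb E\int_0^{t\wedge\tau}\big|B-\tfrac12\operatorname{div}A\big|^2(s,X_s)\,ds.$$

*Proof.* By inner regularity we may assume that $H$ is compact. Choose $\varphi\in C_c^\infty$ with $\varphi\ge\mathbf 1_H$ and $\int\varphi\le\varepsilon$. By (T2) there is $u\in W^{1,2}_p([0,t]\times\mathbb R^d)$ with
$$L_Au+\tfrac12\operatorname{div}A\cdot Du=0,\qquad u(t)=\varphi.$$
This is the equation in (T4). So $U=\log(1+u/\varepsilon)$ is nonnegative, and $U(0,x_0)\le\log(1+C_0t^{-d/2})$. Also $U(t,\cdot)\ge\log(1+\varepsilon^{-1})$ on $H$. Finally,
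$$L_AU+B\cdot DU=(B-\tfrac12\operatorname{div}A)\cdot DU-\tfrac12\,ADU\cdot DU\le\frac1{2\lambda}\big|B-\tfrac12\operatorname{div}A\big|^2.$$
Apply Itô's formula to $U(s,X_s)$ on $[0,t\wedge\tau]$ and take expectations, noting that $DU$ is bounded. ∎

## 6. Proof of Theorem 1

In cases (I) and (III), let $(a_k)$ be the vectors $\pm e_1,\dots,\pm e_l$. In every case $b$ and $g$ are locally bounded; for $g$ in (II) and (IV) this follows from (2).

### Step 1. Approximation

Let $\pi_n$ be the projection onto $\mathbb B_n$, and let $\chi_n=\min\{1,(n-|x|-|y|-|z|)^+\}$. Set
$$b_n=\chi_nb,\qquad g_n=\chi_ng,\qquad\sigma_n(t,x,y)=\sigma(t,\pi_nx,\pi_ny).$$
Let $h_n\in C_c^\infty$ be the standard mollification of $h\mathbf 1_{\mathbb B_n}$ at scale $1/n$. Then $h_n\to h$ a.e., and the new coefficients satisfy the hypotheses uniformly in $n$. For $q\in\mathbb R^{l\times d}$ put
$$F_n(t,x,y,q)=g_n(t,x,y,z)+q\,b_n(t,x,y,z),\qquad z=q\,\sigma_n(t,x,y).$$
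This function is bounded, continuous in $(y,q)$, and zero for $|x|\ge n$.

Fix $n$. Let $\phi:\Pi\to\mathbb R^l$ be uniformly Hölder, with $D\phi$ continuous. By (T2) there is a unique $u=\mathcal T\phi\in W^{1,2}_p(\Pi)$ solving
$$L_{A[\phi]}u+F_n(\cdot,\phi,D\phi)=0,\qquad u(T)=h_n,\qquad\text{where }A[\phi]=(\sigma_n\sigma_n^*)(\cdot,\phi).$$
The function $L_{A[\phi]}(u-h_n)$ is bounded in $L^\infty\cap L^p$ independently of $\phi$. Extend $u-h_n$ by zero for $t>T$. The maximum principle and (T1) give a global Hölder bound $\|u\|_{C^\alpha(\Pi)}\le N_1$, with $\alpha,N_1$ independent of $\phi$. If $\|\phi\|_{C^\alpha}\le N_1$, then (T2) gives $\|u\|_{W^{1,2}_p}\le N_2$, again independently of $\phi$.

Thus $\mathcal T$ maps the convex set
$$\{\phi:\ \|\phi\|_{C^\alpha}\le N_1,\ \|\phi\|_{W^{1,2}_p}\le N_2\}$$
into itself. This set is compact for locally uniform convergence of $(\phi,D\phi)$. If $\phi_j\to\phi$ in it, every limit point of $\mathcal T\phi_j$ is also a weak $W^{1,2}_p$ limit point, and so solves the equation defining $\mathcal T\phi$. Hence $\mathcal T$ is continuous, and the Schauder–Tychonoff theorem gives a fixed point $v_n$.

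Define
$$\Sigma_n=\sigma_n(\cdot,v_n),\quad A_n=\Sigma_n\Sigma_n^*,\quad w_n=Dv_n\Sigma_n,\quad B_n=b_n(\cdot,v_n,w_n),\quad G_n=g_n(\cdot,v_n,w_n).$$
Then
$$L_{A_n}v_n+Dv_nB_n+G_n=0,\qquad v_n(T)=h_n.\tag{5}$$
For fixed $n$ these functions are bounded, and $\Sigma_n$ is Lipschitz in $x$. Let $X^n$ solve $dX^n=B_n\,ds+\Sigma_n\,dW$ from an initial point $(t,x)$. By (T3), the processes $Y^n_s=v_n(s,X_s^n)$ and $Z^n_s=w_n(s,X_s^n)$ satisfy
$$dY^n=-G_n\,ds+Z^n\,dW,\qquad Y_T^n=h_n(X_T^n).$$

### Step 2. Uniform bounds

From now on, constants do not depend on $n$. We claim that, locally uniformly in $(t,x)\in\Pi$,
$$\mathbb E\Big[\sup_s|X^n_s|^2+\sup_s|Y^n_s|^2+\int_t^T\big(|w_n|^2+|B_n|^2+|G_n|\big)(s,X^n_s)\,ds\Big]\le C.\tag{6}$$
In particular, the $v_n$ are locally uniformly bounded on $\Pi$. In this step we omit the index $n$ on processes.

*Cases (I) and (III).* Put $\Xi^2=\sup|Y|^2+\int_t^T|Z|^2ds$, and take $\nu=0$ in case (I). The usual BSDE estimate, obtained from Itô's formula for $e^{cs}|Y_s|^2$ and the Burkholder–Davis–Gundy inequality, uses only the growth of $g$ and $h$. It gives
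$$\mathbb E\,\Xi^2\le C\,\mathbb E(1+\sup|X|)^{2\nu}.$$
In case (I) this bounds $v_n$ and $\mathbb E\,\Xi^2$ globally. In case (III), Gronwall's lemma gives
$$1+\sup|X|\le C\Big(1+|x|+\Xi^\gamma+\sup_s\Big|\int_t^s\Sigma_n\,dW\Big|\Big).$$
Hence $\mathbb E\,\Xi^2\le C(1+|x|)^{2\nu}+C(\mathbb E\,\Xi^2)^{\gamma\nu}$. Since $\mathbb E\,\Xi^2<\infty$ and $\gamma\nu<1$, both $\mathbb E\,\Xi^2$ and $\mathbb E(1+\sup|X|)^{2\nu}$ are at most $C(1+|x|)^{2\nu}$.

*Case (II).* Fix $k$ and let $\vartheta=\kappa(|Y|)(1+|Z|)Z^*a_k/|Z^*a_k|$, with $0/0=0$. This process is bounded for fixed $n$, and
$$a_k\cdot G_n\le K(1+|Y|)+a_k^*Z\vartheta.$$
Take expectations under the measure that makes $W-\int\vartheta\,ds$ a Brownian motion. This gives
$$a_k\cdot v_n(t,x)\le C+K\int_t^T\|v_n(s,\cdot)\|_\infty\,ds.$$
By (2) and Gronwall's lemma, $|v_n|\le R$ for a fixed $R$. Then $(Z,G_n)\in\mathcal C_M$ for a fixed $M$. Itô's formula for $\Phi_1(Y)$ and (3) bound $\mathbb E\int|Z|^2ds$.

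*Case (IV).* The variables $X_T-x$ have uniformly sub-Gaussian tails. So every exponential moment of $|h_n(X_T)|$ is bounded, locally uniformly in $x$. Let $\mu=2K+2$ and $V_s=\exp(\mu(a_k\cdot Y_s+Ks))$. Then $V$ is a positive submartingale whose increasing part $I$ satisfies $dI\ge\mu V|a_k^*Z|^2ds$. Doob's inequality and (2) bound every exponential moment of $\sup|Y|$. Moreover,
$$\mathbb EI_T^2=2\,\mathbb E\int_t^T(V_T-V_s)\,dI_s\le2\,\mathbb E[V_TI_T],$$
so $\mathbb EI_T^2\le4\,\mathbb EV_T^2$. Since $\int|a_k^*Z|^2ds\le I_T\sup V^{-1}$, the Cauchy–Schwarz inequality bounds $\mathbb E\int|Z|^2ds$.

In all four cases we now have $|B_n|\le C(1+|X|+|Y|+|Z|)$, and Gronwall's lemma gives the bounds on $X$ and $B_n$. The bound on $G_n$ follows from the growth of $g$ in cases (I) and (III), and from $|G_n|\le C(1+|Z|^2)$ in cases (II) and (IV). This proves (6).

### Step 3. The decoupling field

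By Step 2, for each $\rho$ there are $R,M$ such that on $[0,T]\times\mathbb B_{\rho+1}$
$$|v_n|,|h|\le R,\qquad|B_n|\le M(1+|w_n|),\qquad(w_n,G_n)\in\mathcal C_M,\tag{7}$$
$$|A_n(t,x)-A_n(t,x')|\le M\big(|x-x'|+|v_n(t,x)-v_n(t,x')|\big).\tag{8}$$
The drift term has the same structure as $G_n$, because
$$|a_k\cdot Dv_nB_n|=|a_k^*w_n\Sigma_n^{-1}B_n|\le\lambda^{-1/2}M\,|a_k^*w_n|\,(1+|w_n|).$$
So $(w_n,G_n+Dv_nB_n)\in\mathcal C_{M'}$ for a fixed $M'\ge M$. Proposition 4(b), with $r=\min\{1,\sqrt{T-t}\}$, yields
$$|Dv_n(t,x)|\le C_\rho(T-t)^{-1/2}\qquad(|x|\le\rho).$$

By (5), (8) and (T2), the sequence $(v_n)$ is bounded in $W^{1,2}_p$ on compact subsets of $[0,T)\times\mathbb R^d$. Along a subsequence, $(v_n,Dv_n)\to(v,Dv)$ locally uniformly there, and $v_n\to v$ weakly in $W^{1,2}_{p,\rm loc}$. By (H), the functions $\Sigma_n,w_n,B_n,G_n$ converge pointwise and locally boundedly to
$$\Sigma=\sigma(\cdot,v),\qquad w=Dv\,\Sigma,\qquad B=b(\cdot,v,w),\qquad G=g(\cdot,v,w).$$
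With $A=\Sigma\Sigma^*$ we obtain
$$L_Av+Dv\,B+G=0\quad\text{a.e. on }[0,T)\times\mathbb R^d.\tag{9}$$

### Step 4. The forward process

Now start $X^n$ from $(0,x_0)$. By (8), $|\operatorname{div}A_n|\le C_\rho(1+|w_n|)$ a.e. on $[0,T]\times\mathbb B_\rho$. Apply Lemma 5 with $\tau$ the exit time from $\mathbb B_\rho$, and use (6). For $t\in(0,T]$ and $|H|<\varepsilon$ we get
$$\mathbb P(X^n_t\in H)\le\frac C{\rho^2}+\frac{C_{\rho,t}}{\log(1+\varepsilon^{-1})}.\tag{10}$$
Thus the laws of $X^n_t$ are absolutely continuous uniformly in $n$, **including at $t=T$**.

The laws of $X^n$ are tight on $C([0,T];\mathbb R^d)$. Indeed, the $\frac12$-Hölder norms of the drift parts are bounded in $L^2$ by (6), and $\Sigma_n$ is uniformly bounded. Along a subsequence, take Skorokhod copies $\tilde X^n\to\tilde X$, converging uniformly a.s. The bound (10) passes to $\tilde X_t$, first for open sets and then by outer regularity. In particular, $\tilde X_t$ has a density.

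For $t\in(0,T]$ and Borel functions $f_n,f$, we have
$$f_n\to f\text{ a.e.}\quad\Longrightarrow\quad f_n(\tilde X^n_t)\to f(\tilde X_t)\text{ in probability}.\tag{11}$$
To see this, use the theorems of Egorov and Lusin. They give a compact subset of $\mathbb B_\rho$, omitting measure less than $\varepsilon$, on which $f$ is continuous and $f_n\to f$ uniformly. Take $\rho$ large and then $\varepsilon$ small. By (6) and (10), both $\tilde X^n_t$ and $\tilde X_t$ lie in this set with probability close to $1$, uniformly in $n$. This proves (11).

By (11) and the $L^2$ bound in (6), $B_n(s,\tilde X^n_s)\to B(s,\tilde X_s)$ in $L^1(ds\otimes d\mathbb P)$. The same holds for $A_n$. Passing to the limit in the martingale problem shows that $\tilde X$ is a weak solution on $[0,T]$ of
$$dX_s=B(s,X_s)\,ds+\Sigma(s,X_s)\,dW_s,\qquad X_0=x_0.\tag{12}$$
On $[0,T']$ with $T'<T$, the drift $B$ is locally bounded and $\Sigma$ is locally Lipschitz in $x$. By (T3), pathwise uniqueness holds there, and hence on $[0,T]$ by continuity of paths. The Yamada–Watanabe theorem gives a strong solution $X$ of (12), driven by the given $W$, with the law of $\tilde X$.

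For $t<T$ set $Y_t=v(t,X_t)$ and $Z_t=w(t,X_t)$. By (11) and Fatou's lemma, the bound (6) holds for the limiting objects. By (9) and Itô's formula,
$$Y_t=Y_0-\int_0^tG(s,X_s)\,ds+\int_0^tZ_s\,dW_s\qquad(t<T).$$
The right side extends continuously to $t=T$. Call its terminal value $Y_T$. Since $Y_T=\lim_{t\uparrow T}v(t,X_t)$, it is a measurable function of the path $X$. It remains to prove that $Y_T=h(X_T)$.

### Step 5. The terminal condition

Fix $\rho$, take $R,M$ from (7), and let $\Phi=\Phi_j$ be one of the corresponding functions of Lemma 3. Let $\psi:C([0,T];\mathbb R^d)\to[0,1]$ be continuous, with $\psi(\omega)=0$ whenever $|\omega_T|\ge\rho$. For $t<T$ put
$$\psi_t(\omega)=\psi(\omega_{\cdot\wedge t}),\qquad\tau_n=T\wedge\inf\{s\ge t:|X^n_s-X^n_t|\ge1\}.$$
By (6) and the Cauchy–Schwarz and Doob inequalities,
$$\mathbb P(\tau_n<T)\le\mathbb E\sup_{s\ge t}|X_s^n-X_t^n|^2\le C(T-t).$$
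On $\{\psi_t(X^n)>0\}$, the process $X^n$ stays in $\mathbb B_{\rho+1}$ during $[t,\tau_n]$. So (3), (7) and Itô's formula give
$$\mathbb E\big[\psi_t(X^n)\big(\Phi(Y^n_{\tau_n})-\Phi(Y^n_t)\big)\big]\ge-C(T-t).$$
Since $\Phi$ is bounded, we may replace $\tau_n$ by $T$ after enlarging $C$:
$$\mathbb E\big[\psi_t(X^n)\big(\Phi(h_n(X^n_T))-\Phi(v_n(t,X^n_t))\big)\big]\ge-C(T-t).$$
Let $n\to\infty$, using (11) at the times $t$ and $T$. Then let $t\uparrow T$. By dominated convergence,
$$\mathbb E\big[\psi(X)\big(\Phi(h(X_T))-\Phi(Y_T)\big)\big]\ge0.$$

The function $\psi$ is arbitrary and $Y_T$ is a function of $X$. Therefore, almost surely on $\{|X_T|<\rho\}$,
$$\Phi_j(Y_T)\le\Phi_j(h(X_T))\quad\text{for all }j.$$
On this event both $Y_T$ and $h(X_T)$ lie in $\mathbb B_R$, so (4) forces $Y_T=h(X_T)$. Letting $\rho\to\infty$ completes the proof. ∎

## 7. Proof of Theorem 2

Under these hypotheses the constants in Step 3 do not depend on $\rho$. Thus $v(t,\cdot)$ is Lipschitz for $t<T$. Set $v(T,\cdot)=h$.

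Let $(X',Y',Z')$ be a strong solution with $Y'$ bounded. By (3), $\int Z'dW$ is a BMO martingale, and hence so is $\int(\sigma^{-1}b)^*dW$. By Kazamaki's criterion and Girsanov's theorem, there are an equivalent measure $\mathbb P'$ and a $\mathbb P'$-Brownian motion $W'$ with
$$dX'=\sigma(t,X')\,dW',\qquad dY'=-F(t,X',Y',Z')\,dt+Z'\,dW',\qquad Y_T'=h(X_T').$$
The same argument applies to the solution of Theorem 1, so $X$ and $X'$ have equivalent laws. By this and (9), the pair $(Y'',Z'')=(v,w)(\cdot,X')$ solves the same BSDE as $(Y',Z')$, including its terminal condition. Choose $R,M$ so that both pairs satisfy $|Y|\le R$ and $(Z,F)\in\mathcal C_M$.

Let $t_1$ be the smallest deterministic time such that $Y'=Y''$ on $[t_1,T]$, and suppose $t_1>0$. The function $u=v(t_1,\cdot)$ is uniformly continuous. Write $\mathbb E'_t$ for conditional expectation under $\mathbb P'$. For either pair $(Y,Z)$ and each $j$, (3) gives
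$$\Phi_j(Y_t)+c_j\,\mathbb E'_t\!\int_t^{t_1}|Z|^2ds\le\mathbb E'_t\,\Phi_j(u(X'_{t_1}))+C_j(t_1-t)\le\Phi_j(u(X'_t))+o(1).$$
Here $o(1)$ tends to zero in $L^\infty$ as $t\uparrow t_1$. By (4), $Y_t-u(X_t')=o(1)$. The same inequality then gives $\mathbb E'_t\int_t^{t_1}|Z|^2ds=o(1)$.

So for any $\varepsilon\in(0,1)$ there is an interval $[t_0,t_1]$, with $t_0<t_1$, on which
$$\mathbb E'_t\int_t^{t_1}(1+|Z'|+|Z''|)^2ds\le\varepsilon^2.$$
On this interval let $\alpha=\|Y'-Y''\|_\infty$ and $\beta^2=\sup_t\|\mathbb E'_t\int_t^{t_1}|Z'-Z''|^2ds\|_\infty$. Itô's formula for $|Y'-Y''|^2$ gives
$$\alpha^2+\beta^2\le C\alpha(\varepsilon^2\alpha+\varepsilon\beta),$$
with $C$ independent of $\varepsilon$. For small $\varepsilon$ this forces $\alpha=0$, contradicting the choice of $t_1$.

Hence $(Y',Z')=(v,w)(\cdot,X')$. Then $X'$ solves (12), and $X'=X$ by pathwise uniqueness. ∎

## 8. Examples

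In all examples $d=1$ and $\sigma=1$.

**1. Condition (II) does not imply triangular structure.** Let $l=3$ and $g_i=z_i^2-\frac12z_{i+1}^2$, with indices mod $3$. The condition on $g$ in (II) holds with the vectors $e_1,e_2,e_3,-(1,1,1)$.

Condition (BF), in any linear coordinates, requires a vector $\alpha\ne0$ with $\alpha\cdot g=o(|z|^2)$ on $\{\alpha\cdot z=0\}$. By homogeneity, this means that for some $\beta$
$$\sum_j(\alpha_j-\tfrac12\alpha_{j-1})z_j^2=(\alpha\cdot z)(\beta\cdot z).$$
If $\alpha_j=0$, then $\alpha_{j-1}=0$, so all $\alpha_j$ are nonzero. The mixed terms show that the three ratios $\beta_j/\alpha_j$ are pairwise opposite, so $\beta=0$. Then $\alpha_j=\frac12\alpha_{j-1}$ for all $j$, and $\alpha=0$, a contradiction.

**2. "Positively span" cannot be weakened to "span".** We use the generator of Frei and dos Reis [FR] with a Markovian terminal value. Take $b=0$, $x_0=0$, $g=(0,z_1^2+\frac12z_2^2)$ and $h=(2\operatorname{sgn}x,0)$. The inequality in (II) holds for $e_1,-e_1,-e_2$.

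A strong solution would have
$$Z_{1,t}^2=\frac{8}{\pi(T-t)}\,e^{-W_t^2/(T-t)}.$$
Also, $\exp(Y_{2,t}+\int_0^tZ_1^2ds)$ would be a positive local martingale. So $\xi=\int_0^TZ_1^2ds$ would satisfy $\mathbb Ee^\xi<\infty$.

Let $\mathbb Q$ give $W$ the bridge drift $-W_t/(T-t)$ up to time $T-\delta$. Up to that time $\mathbb E^{\mathbb Q}W_t^2\le T-t$, so the relative entropy satisfies $\mathrm H(\mathbb Q|\mathbb P)\le\frac12\log(T/\delta)$. By Jensen's inequality,
$$\log\mathbb Ee^\xi\ge\mathbb E^{\mathbb Q}\xi-\mathrm H(\mathbb Q|\mathbb P)\ge\Big(\frac8{\pi e}-\frac12\Big)\log\frac T\delta.$$
The right side tends to infinity as $\delta\downarrow0$, so there is no strong solution.

**3. In (III), $\gamma\nu<1$ cannot be relaxed to $\gamma\nu\le1$.** This is the classical obstruction, as in [An]. Take $l=1$, $b=y$, $g=0$ and $h=x/T$. A strong solution satisfies $TY_0=\mathbb EX_T=x_0+TY_0$, which is impossible for $x_0\ne0$.

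**4. One jump in $h$ can destroy uniqueness.** Take $l=2$, $b=0$, $h_1=h_2=\pi\mathbf 1_{\{x>0\}}$, $g_1=0$, and
$$g_2=\tfrac12(y_2-y_1)\,|z_1|\min\{|z_1|,2|z_2|\}.$$
All hypotheses of Theorem 2 hold, in case (II), except the continuity of $h$. Let $Y_{1,t}=\mathbb E[h_1(X_T)\mid\mathcal F_t]$. For $|c|\le\frac12$ set $Y_2=Y_1+c\sin Y_1$ and $Z_2=(1+c\cos Y_1)Z_1$. Then $2|Z_2|\ge|Z_1|$ and $\sin Y_{1,T}=0$. By Itô's formula, each $c$ gives a different strong solution with bounded $Y$.

**5. Continuity of $b$ in $(y,z)$ cannot be dropped.** Take $l=1$, $h=0$, $u=(T-t)\sin x$ and $g=-u_t-\frac12u_{xx}$. Let $b=-\operatorname{sgn}z$ if $y\ge u(t,x)$, and $b=\operatorname{sgn}z$ otherwise.

For a strong solution, $U=Y-u(t,X)$ is bounded and $U_T=0$. Under the measure that makes $X$ a Brownian motion,
$$dU=|Z|\big(\mathbf 1_{\{U\ge0\}}-\mathbf 1_{\{U<0\}}\big)dt+(Z-u_x)\,dX.$$
Thus $U^2$ is a submartingale, and $U\equiv0$. This forces both $Z=0$ and $Z=u_x(t,X)$, which is impossible.

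As printed, condition (A1) of [LMT] asks for continuity of $b$ only on one ball, which may be a point when $h=0$. Their proof uses continuity beyond that ball, and this example shows that the printed condition is not enough. I have therefore read (A1) as continuity in $(y,z)$.
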